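\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[The limit of the Szeg\H{o} kernel]{The limit of the Szeg\H{o} kernel on abstract pseudoconcave CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

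\begin{abstract}
Let $X$ be an abstract compact connected pseudoconcave CR manifold of any codimension, and let $L$ be any Hermitian CR line bundle over $X$. In the hypersurface case Hsiao and Marinescu bounded the normalized Szeg\H{o} kernel function of $L^k$ by a curvature integral. We prove that it converges almost everywhere, along the powers that have sections, and we compute the limit. No embeddability, positivity, symmetry or spectral gap is assumed. On locally embeddable manifolds we also obtain mean convergence for forms of top degree. For every $q\geq1$ we give an example, satisfying $Y(q)$, in which the Szeg\H{o} kernel function on $(0,q)$-forms has no limit.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

This paper replaces the local Morse inequality for CR sections by an exact asymptotic formula. Consider a Hermitian CR line bundle $L$ over a compact CR manifold of hypersurface type and of dimension $2n-1$. Let $\Pi^{(q)}_k$ be the Szeg\H{o} kernel function of the harmonic $(0,q)$-forms with values in $L^k$. Extending the inequalities of Demailly \cite{De} and Berman \cite{Be04}, Hsiao and Marinescu \cite{HM} showed under condition $Y(q)$ that $k^{-n}\Pi_k^{(q)}$ is uniformly bounded and that
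\begin{equation}\label{HM}
\limsup_{k\to\infty}k^{-n}\Pi^{(q)}_k(x)\leq\frac1{2(2\pi)^n}\int_{\R_{\phi(x),q}}|\det(M^\phi_x+s\mathcal L_x)|\,ds .
\end{equation}
Here $M_x^\phi$ is the curvature of $L$, $\mathcal L_x$ is the Levi form, and $\R_{\phi(x),q}$ is the set of $s$ for which $M^\phi_x+s\mathcal L_x$ is nondegenerate of index $q$. They identified the right side with the density of the forms of small energy. The density of the harmonic forms themselves was left undetermined.

Hsiao and Zhu \cite{HZ} derived the Morse inequalities from the heat kernel. Hsiao obtained lower bounds for the number of CR sections in the presence of a transversal symmetry \cite{Hs1}, and microlocal expansions of the Szeg\H{o} kernel under a spectral gap hypothesis \cite{Hs2}. Recently Hsiao and Yang \cite{HY} found the scaling limit of the low energy projection in higher codimension, and that of the Szeg\H{o} projection when there is a local spectral gap.

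More is known when the sections live on a compact complex manifold. Berman proved almost everywhere convergence of the Bergman function for any smooth metric on a line bundle over a projective manifold \cite{Be09}, and treated polarized pseudoconcave domains with compatible curvatures \cite{Be10}. Berman, Boucksom and Witt Nystr\"om \cite{BBW} proved weak convergence to the equilibrium measure for big line bundles and Bernstein--Markov measures. See also Marinescu--Vu \cite{MV} for bounds on generic submanifolds and Hisamoto \cite{Hi} for volumes of graded linear series. These results use an ambient compact space. An abstract CR manifold need not embed even locally, and the formula below contains two features, a period and a sum over sheets, that are absent from \cite{Be09}.

\subsection{Terminology and notations}
Let $(X,T^{1,0}X)$ be a smooth compact connected CR manifold of CR dimension $m$ and CR codimension $d\geq1$, and put $n=m+d$. Let $H\subset TX$ be the real part of $T^{1,0}X\oplus T^{0,1}X$ and let $H^\perp\subset T^*X$ be its annihilator. We call $X$ \emph{pseudoconcave} if, for every nonzero $\xi\in H^\perp$, the Levi form $i\xi([Z,\ol Z])$ takes both signs. For $d=1$ this is exactly condition $Y(0)$. Fix a Riemannian metric whose Hermitian extension makes $T^{1,0}X$ and $T^{0,1}X$ orthogonal. It gives a measure $dv$ on $X$ and a Lebesgue measure $d\xi$ on each $H_x^\perp$.

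A \emph{CR line bundle} is a smooth complex line bundle with an operator $\db_b$ that obeys the Leibniz rule and $\db_b^2=0$. It is \emph{locally trivial} if it has local CR frames, as in \cite{HM}. Let $L$ be a Hermitian CR line bundle and let $R_k=H^0_b(X,L^k)$ be the space of smooth CR sections of $L^k$. We write $\|\sigma\|$ for the $L^2$ norm and $\|\sigma\|_\infty$ for the maximum of $|\sigma|$. The Szeg\H{o} kernel function is
\[
\Pi_k(x)=\Pi_k^{(0)}(x)=\sup\{|\sigma(x)|^2:\ \sigma\in R_k,\ \|\sigma\|\leq1\},
\]
and its integral is $\dim R_k$. Let $k_L$ be the greatest common divisor of the $k\geq1$ with $R_k\neq0$, or $1$ if there are none.

Choose a Hermitian connection $\nabla$ on $L$ that agrees with $\db_b$ along $T^{0,1}X$, with curvature $\Theta$. For $\xi\in H^\perp_x$ define a Hermitian form on $T^{1,0}_xX$ by
\[
M_x(\xi)(Z,\ol Z)=\Theta(Z,\ol Z)+i\xi([Z,\ol Z]).
\]
It is the curvature of $\nabla-i\tilde\xi$ for any section $\tilde\xi$ of $H^\perp$ extending $\xi$. The convex set $\Sigma_x=\{\xi:M_x(\xi)>0\}$ is bounded when $X$ is pseudoconcave. For $K\subset H_x^\perp$ put
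\[
V_x(K)=(2\pi)^{-n}\int_{K\cap\Sigma_x}\det M_x(\xi)\,d\xi .
\]
If $d=1$, a suitable local choice of $\nabla$ gives $M_x(\xi)=M^\phi_x-2\xi\mathcal L_x$. So $V_x(\Sigma_x)$ is the right side of \eqref{HM} for $q=0$.

\subsection{The main results}
Suppose that $\sigma\in R_k$, $k\geq 1$, \emph{peaks} at $x$, that is, $|\sigma(x)|=\|\sigma\|_\infty>0$. At $x$ the form $\nabla\sigma/\sigma$ is imaginary and vanishes on $T^{0,1}X$. Hence it equals $ik\xi$ for some $\xi\in H^\perp_x$, which we call the \emph{frequency} of $\sigma$ at $x$.

\begin{defn}
Let $K_x\subset H_x^\perp$ be the closure of the set of frequencies of the CR sections, of all degrees, that peak at $x$. Put
\[
\rho(x)=(2\pi)^{-n}\int_{K_x}\det M_x(\xi)\,d\xi .
\]
Write $x\sim y$ if $|\sigma(x)|=|\sigma(y)|$ for all $k$ and all $\sigma\in R_k$.
\end{defn}

Taking products of sections shows that $K_x$ is convex. The second derivative test gives $M_x(\xi)\geq0$ on $K_x$, so $\rho(x)=V_x(K_x)$. A change of $\nabla$ translates $K_x$ and $M_x$ together and leaves $\rho$ unchanged.

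\begin{thm}\label{main}
Let $X$ be a compact connected pseudoconcave CR manifold and $L$ a Hermitian CR line bundle over $X$. As $k\to\infty$ through the multiples of $k_L$,
\begin{equation}\label{limit}
k^{-n}\Pi_k(x)\longrightarrow\Big(\sum_{y\sim x}\frac1{\rho(y)}\Big)^{-1}
\end{equation}
for almost every $x\in X$, and in $L^p(X)$ for $1\leq p<\infty$. Here $1/0=\infty$ and $1/\infty=0$. For almost every $x$ with $\rho(x)>0$, the sum has finitely many terms and the limit is positive.
\end{thm}

For the other values of $k$ we have $\Pi_k=0$. If $d=1$ and the CR sections separate points, the theorem reads
\[
\lim k^{-n}\Pi_k(x)=\frac1{2(2\pi)^n}\int_{I_x}\det(M_x^\phi+s\mathcal L_x)\,ds\quad\text{almost everywhere},
\]
where $I_x=-2K_x$ is an interval, possibly empty. In general, at almost every point where the bound \eqref{HM} for $q=0$ is positive, it is attained precisely when $K_x=\ol{\Sigma_x}$ and no other point is equivalent to $x$. Example \ref{ex} shows that the bound can be strict, and that neither $k_L$ nor the sum over $y$ can be omitted.

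Integration turns the weak Morse inequality in degree zero into an equality.

\begin{cor}\label{vol}
Under the same hypotheses, along the multiples of $k_L$,
\[
\dim H^0_b(X,L^k)=k^n\int_X\Big(\sum_{y\sim x}\rho(y)^{-1}\Big)^{-1}dv(x)+o(k^n).
\]
The leading coefficient is positive if and only if $\rho>0$ on a set of positive measure.
\end{cor}

For the other extreme degree we use local embeddability.

\begin{thm}\label{top}
Assume in addition that $X$ is locally embeddable and that $L$ is locally trivial. Let $E$ be a locally trivial Hermitian CR line bundle, and let $\Pi_{k,E}$ be the Szeg\H{o} kernel function of $H^0_b(X,L^k\otimes E)$. Then $k^{-n}\Pi_{k,E}$ converges in $L^1(X)$ along each residue class modulo $k_L$. If $X$ is orientable, $k^{-n}\Pi^{(m)}_k$ converges in $L^1(X)$ along each residue class modulo $k_{L^{-1}}$.
\end{thm}

The limit is given in \eqref{twist}. One would like such a theorem in every degree in which $Y(q)$ holds. This is false.

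\begin{thm}\label{counter}
For every $q\geq1$ there are a compact connected real hypersurface $X$ of a projective manifold of some dimension $n$, satisfying $Y(0),\dots,Y(q)$, a metric on $X$, a locally trivial Hermitian CR line bundle $L$ and a function $\chi\in C^\infty(X)$ such that
\[
k^{-n}\int_X\chi\,\Pi^{(q)}_k\,dv
\]
diverges along the multiples of every positive integer.
\end{thm}

\begin{rem}
We make no claim about convergence on the exceptional null set of Theorem \ref{main}, or about the top degree without local embeddability. In Theorem \ref{counter} the dimension $n$ is large compared with $q$. What oscillates there is the location of the harmonic forms, while $k^{-n}\dim H^q_b(X,L^k)$ converges.
\end{rem}

\subsection{Sketch of the proof of Theorem \ref{main}}
As in \cite{HM}, we rescale sections to CR functions on a quadric and take a partial Fourier transform. We keep track of the spectrum of the limit. On the open set where the sections provide coordinates, they define a plurisubharmonic envelope. We show that its Monge--Amp\`ere density dominates the volume of the convex hull of every such spectrum. Counted once on each equivalence class, the Monge--Amp\`ere mass is in turn at most $\liminf k^{-n}\dim R_k$. This forces convergence in $L^1$. The plan of matching a pointwise upper bound with a mass identity is Berman's \cite{Be09}.

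Along a subsequence, equality in the upper bound identifies the rescaled extremal sections, an idea familiar from Lubinsky's work on universality \cite{Lu}. This yields sections that peak exactly at a given point with prescribed frequency. Polynomials in finitely many of them give the sharp lower bound for all large $k$. We never solve a $\db$ or $\db_b$ equation.

Section 2 contains the scaling estimates and Section 3 the comparison with the Monge--Amp\`ere measure. Mean convergence is proved in Section 4, Theorems \ref{main} and \ref{top} in Section 5, and Theorem \ref{counter} in Section 6.

\section{The estimates of the Szeg\H{o} kernel function}

In Sections 2--5, $X$ is pseudoconcave. Until \S\ref{s-top}, $k$ runs through multiples of $k_L$. We may assume that some $R_k$, $k\geq1$, is nonzero. We use two known facts.
\begin{itemize}
\item[(F1)] A CR section of a CR line bundle over $X$ that vanishes on a nonempty open set is zero \cite{DN}.
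\item[(F2)] If $V\subset\C^n$ is a generic pseudoconcave submanifold and $x\in V$, there is a ball about $x$ to which every CR function $g$ on $V$ extends holomorphically, with modulus at most $\sup_V|g|$ (\cite{BP}, \cite[Theorem 1.1 and Corollary 1.2]{HN}).
\end{itemize}
By (F1), $\bigoplus R_k$ is a domain, and $R_k\neq0$ for all large multiples $k$ of $k_L$.

\subsection{The scaling technique}
We recall the normal form of \cite[\S2.2]{HM}; see \cite{HY} for $d>1$. Near $x\in X$ there are coordinates $(z,\theta)\in\C^m\times\R^d$ centered at $x$, a frame $(Z_j)$ of $T^{1,0}X$ and a smooth frame $s$ of $L$ with the following properties. The $\partial/\partial z_j$ and the $d\theta_l$ are orthonormal bases of $T_x^{1,0}X$ and $H^\perp_x$. Write $|s|^2=e^{-\phi}$, $\nabla s=\omega\otimes s$ and $F_k(z,\theta)=(z/\sqrt k,\theta/k)$. Then
\begin{equation}\label{normal}
\begin{gathered}
k^{-1/2}F_k^*Z_j\to Z^Q_j=\frac{\partial}{\partial z_j}+\frac i2\frac{\partial\Lambda}{\partial z_j}\cdot\frac\partial{\partial\theta},\\
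kF_k^*\phi\to\Phi(z),\qquad kF_k^*\omega\to-\partial\Phi,\qquad k^nF_k^*dv\to dv_Q .
\end{gathered}
\end{equation}
The convergence is in $C^\infty_{\rm loc}$, and the choices can be made uniformly in $x$. Here $\Phi$ is a Hermitian form, $\Lambda$ is an $\R^d$-valued Hermitian form, $dv_Q$ is $2^m$ times Lebesgue measure, and
\[
M_x(\xi)=\Phi+\xi\cdot\Lambda .
\]
The term linear in $\theta$ that appears in the weight in \cite{HM} has been absorbed in the frame. Setting $w=\theta+\frac i2\Lambda(z)$ identifies the limit with the quadric
\[
Q=\{(z,w)\in\C^n:r_0=0\},\qquad r_0=\Lambda(z)-2\operatorname{Im}w .
\]

Embed $X$ smoothly in a Euclidean space and put
\[
B(x,t)=\{y\in X:|y-x|<t,\ \operatorname{dist}(y-x,H_x)<t^2\}.
\]
These sets are comparable to the boxes $\{|z|<t,|\theta|<t^2\}$ and have volume $\asymp t^{2n}$ for small $t$. Since $H_y$ is within $O(|x-y|)$ of $H_x$, they make $X$ a space of homogeneous type. So the weak type $(1,1)$ maximal inequality and the Lebesgue differentiation theorem hold \cite{CW}. Density points and Lebesgue points always refer to these balls. A smooth function is flat at each density point of its zero set.

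\begin{lem}\label{bern}
Let $\sigma\in R_k$ with $\|\sigma\|_\infty\leq1$. The functions $F_k^*(\sigma/s^k)$ are bounded in $C^\infty_{\rm loc}$, uniformly in $\sigma$, $x$ and large $k$. Consequently
\begin{equation}\label{local}
k^n\int_{B(x,k^{-1/2})}|\sigma|^2dv\geq c\,|\sigma(x)|^{4n+2},\qquad \Pi_k\leq Ck^n,\qquad\dim R_k\leq Ck^n .
\end{equation}
\end{lem}

\begin{proof}
The Levi forms at a point make up a $d$-dimensional space of Hermitian forms which meets the semipositive cone only at $0$. By separation, they are all traceless for some Hermitian metric on $T^{1,0}X$, and this metric can be chosen smoothly. For a local orthonormal frame $(Z_j')$ of it, $W=\sum[\ol{Z_j'},Z_j']$ is a section of $\C H$. Since $\sigma$ is CR,
\[
\sum_j\big(\nabla_{Z_j'}\nabla_{\ol{Z_j'}}+\nabla_{\ol{Z_j'}}\nabla_{Z_j'}\big)\sigma=\nabla_W\sigma+kc_0\sigma
\]
with a smooth function $c_0$. Divide by $k$ and rescale. We get an equation given by a sum of squares of real vector fields, a linear combination of these fields, and a term of order zero. Its coefficients are bounded in $C^\infty_{\rm loc}$. The fields and their first brackets span uniformly, because $\xi\cdot\Lambda\neq0$ for $\xi\neq0$. The interior subelliptic estimates \cite{Ho} therefore hold with uniform constants, which proves the first assertion.

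In particular $|\sigma|^2\geq a/2$ on $B(x,cak^{-1/2})$, where $a=|\sigma(x)|^2$. This is the first inequality in \eqref{local}. The others follow by applying it at a maximum of $|\sigma|$.
\end{proof}

A sequence $\sigma_k\in R_k$, defined for infinitely many $k$, is \emph{bounded} if $\sup_k\|\sigma_k\|_\infty<\infty$. This is the case if $k^n\|\sigma_k\|^2\leq1$. A \emph{blow-up} at $x$ is a $C^\infty_{\rm loc}$ limit $f$ of $F_k^*(\sigma_k/s^k)$ for a bounded sequence. It is a CR function on $Q$ with $|f|^2e^{-\Phi}$ bounded. Every bounded sequence has a subsequence with a blow-up at $x$.

\subsection{The partial Fourier transform}
The \emph{spectrum} $S(f)\subset\R^d=H_x^\perp$ is the smallest closed set that contains, for every $z$, the support of the Fourier transform of $\theta\mapsto f(z,\theta)$. Let $\conv$ denote the closed convex hull, and define
\[
\rho^+(x)=\sup\{V_x(\conv S(f)):\ f\text{ is a blow-up at }x\}.
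\]
Other choices of coordinates, frame or connection change the blow-ups by a linear isometry and a factor $ce^{i\xi_0\cdot w}$, and do not affect $\rho^+$.

If $f_1,f_2,\dots$ are blow-ups along a common sequence of degrees, then
\begin{equation}\label{union}
V_x\Big(\conv\bigcup_jS(f_j)\Big)\leq\rho^+(x).
\end{equation}
Indeed, a linear combination of $f_1,\dots,f_J$ is a blow-up. Its spectrum is $\bigcup_{j\leq J}S(f_j)$ unless the coefficients lie in one of countably many proper subspaces. Now let $J\to\infty$.

If $\tau$ peaks at $x$ with frequency $\xi$, Taylor's formula shows that its normalized powers have a blow-up $e^{i\xi\cdot\theta+P(z,\ol z)}$, with $P$ quadratic. The spectrum is $\{\xi\}$. Using the degrees $k=j!$ in \eqref{union}, we obtain
\begin{equation}\label{rhorho}
\rho\leq\rho^+\quad\text{on }X.
\end{equation}

Put $\|f\|_Q^2=\int_Q|f|^2e^{-\Phi}dv_Q$. By Plancherel's theorem, a CR function of finite norm has the form
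\begin{equation}\label{planch}
f=\int e^{i\xi\cdot w}a(z,\xi)\,d\xi,\qquad\|f\|^2_Q=(2\pi)^d\int\|a(\cdot,\xi)\|_\xi^2\,d\xi .
\end{equation}
Here $a(\cdot,\xi)$ is entire, and $\|\cdot\|_\xi$ is the $L^2$ norm on $\C^m$ with weight $2^me^{-M_x(\xi)(z)}$. This Fock space is zero unless $\xi\in\Sigma_x$, and then
\[
|a(z,\xi)|^2e^{-M_x(\xi)(z)}\leq(2\pi)^{-m}\det M_x(\xi)\,\|a(\cdot,\xi)\|_\xi^2 .
\]
Thus $S(f)\subset\ol{\Sigma_x}$, the function $f$ is entire, and norm convergence implies locally uniform convergence on $\C^n$. For a closed set $K$, let $\mathcal H_K$ be the Hilbert space of these functions with $S(f)\subset K$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{model}
|f(p)|^2e^{-\Phi(p)}\leq V_x(K)\,\|f\|^2_Q,\qquad f\in\mathcal H_K,\ p\in Q .
\end{equation}
Apply this to blow-ups of extremal sections with $k^n\|\sigma_k\|^2=1$. We get
\begin{equation}\label{upper0}
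\limsup k^{-n}\Pi_k(x)\leq\rho^+(x)\leq V_x(\Sigma_x)\quad\text{for every }x\in X .
\end{equation}

\subsection{The points where the sections give no coordinates}
Let $X^\circ$ be the open set of points $x$ for which there are $l$ and $\sigma_0,\dots,\sigma_n\in R_l$ with $\sigma_0(x)\neq0$ and with the $d(\sigma_j/\sigma_0)(x)$, $1\leq j\leq n$, linearly independent.

\begin{lem}\label{degenerate}
We have $\rho^+=0$ almost everywhere on $X\setminus X^\circ$.
\end{lem}

\begin{proof}
At a density point of the common zero set of all sections, every blow-up is zero. At any other point of $X\setminus X^\circ$, the differentials of the quotients of sections span a space of dimension $p<n$. These points are covered by countably many Borel sets $A$, on each of which this space has a basis $d(\sigma_j/\sigma_0)$, $1\leq j\leq p$, with fixed $\sigma_j\in R_l$. We may assume that near $A$ there is a smooth complex vector field $W$, nowhere zero and orthogonal to $T^{0,1}X$, which kills the $\sigma_j/\sigma_0$. For $\sigma\in R_k$ we have $W(\sigma^l/\sigma_0^k)=0$ on $A$. With $c=\nabla_W\sigma_0/(l\sigma_0)$ this gives
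\begin{equation}\label{relation}
\sigma\,(\nabla_W\sigma-kc\sigma)=0\quad\text{on }A .
\end{equation}
Let $A'\subset A$ be the set where $W\in T^{1,0}X$ and $c=0$.

Let $f$ be a blow-up at a density point $x$ of $A$, with $x\in A\setminus A'$. Divide \eqref{relation} by $k$ and pass to the limit. With $b=d\theta(W(x))$, we find that $b\cdot\partial_\theta f=c(x)f$ where $f\neq0$, and hence everywhere. As $(b,c(x))\neq0$, the spectrum lies in a proper affine subspace.

Now let $x\in A'$ be a density point of $A'$. On $A'$ we may replace $W$ by its component in $T^{1,0}X$. Dividing \eqref{relation} by $\sqrt k$ gives $(Z-Z\Phi)f=0$, where $Z=\sum a_jZ_j^Q\neq0$ has constant coefficients. Commute this equation with $\ol{Z^Q_j}f=0$ and take the Fourier transform. It follows that $(a_j)$ is in the kernel of $M_x(\xi)$ for all $\xi\in S(f)$, and so for all $\xi\in\conv S(f)$.

In both cases $V_x(\conv S(f))=0$.
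\end{proof}

\section{The equilibrium weight and its Monge--Amp\`ere measure}

\subsection{The equilibrium weight}
Near a point of $X^\circ$ the map $\zeta=(\sigma_j/\sigma_0)_{1\le j\le n}$ is a generic CR embedding into $\C^n$, and an $l$-th root $s$ of $\sigma_0$ is a CR frame. By (F2), all the functions $\sigma/s^k$ extend to a fixed ball $U$, with modulus at most $e^{Ck}\|\sigma\|_\infty$. We call $U$ a \emph{chart} and write $X\cap U$ for the embedded piece of $X$. We may assume that $X\cap U=\{r=0\}$, where $r=(r_1,\dots,r_d)$ is smooth near $\ol U$ and the $\partial r_j$ are independent. We extend the weight $\phi$ of $s$ smoothly to a neighborhood of $\ol U$.

A holomorphic function on $U$ that vanishes on a subset of $X\cap U$ of positive measure is flat at a density point, and so is zero. By (F1), the zero set of a nonzero section is therefore null in $X^\circ$.

\begin{lem}\label{barrier}
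Given $C_0$ and $U'\Subset U$, there is $C$ with the following property. If $\psi\leq C_0$ is plurisubharmonic (psh) on $U$ and $\psi\leq\phi$ on $X\cap U$, then $\psi\leq\phi+C|r|$ on $U'$.
\end{lem}

\begin{proof}
Fix a small $a>0$. For $p\in X$ near $\ol{U'}$ consider
\[
b(y)=\phi(y)+A_1|y-p|^2+A_2\big(|r|-|r|^2/2h\big)\quad\text{on }\{|y-p|<a,\ 0<|r|<h\}.
\]
At each point take a $(1,0)$-vector $Z$ of bounded length with $\partial r(Z)=r/|r|$. The Hessian of the norm of $\R^d$ vanishes in the radial direction, so
\[
\partial\db b(Z,\ol Z)\leq C(1+A_1+A_2)-A_2/h .
\]
Choose $A_1$ large, then $h$ small, then $A_2$ large. The right side is then negative, and $\psi\leq b$ on the boundary of the region. A psh function cannot be touched from above by a smooth function whose complex Hessian has a negative eigenvalue. So $\psi\leq b$ in the region. For $y$ near $X$ take $p$ to be the nearest point of $X$. Away from $X$ the assertion is trivial.
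\end{proof}

The \emph{equilibrium weight} on $U$ is the upper semicontinuous regularization
\[
u=\Big(\sup\big\{k^{-1}\log|\sigma/s^k|^2:\ k\geq1,\ \sigma\in R_k,\ \|\sigma\|_\infty\leq1\big\}\Big)^* .
\]
It is a bounded psh function. After shrinking $U$, Lemma \ref{barrier} gives
\begin{equation}\label{lip}
u\leq\phi+C|r|\quad\text{on }U .
\end{equation}

For a locally bounded psh function $\psi$ put $\MA(\psi)=\frac1{n!}(\frac i{2\pi}\partial\db\psi)^n$. Within this class, $\MA$ is weakly continuous along uniformly convergent sequences, decreasing sequences, and sequences increasing almost everywhere \cite{BT}. We also use Demailly's inequality (see \cite[Chapter 3]{GZ}):
\begin{equation}\label{dem}
\psi\leq\psi'\quad\text{implies}\quad\MA(\psi')\geq\mathbf 1_{\{\psi=\psi'\}}\MA(\psi).
\end{equation}
Changes of chart extend biholomorphically by (F2), and a change of frame adds a pluriharmonic function to $u$. So the restrictions of $\MA(u)$ to the sets $X\cap U$ define a measure on $X^\circ$. Let $\mu\,dv$ be its absolutely continuous part.

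At $x\in X\cap U$ we can achieve \eqref{normal} with a holomorphic frame and holomorphic coordinates $(z,w)$, where $\theta=\operatorname{Re}w$. Extend $F_k$ by $F_k(z,w)=(z/\sqrt k,w/k)$. After a constant linear change of $r$ we have $kF_k^*r\to r_0$. By \eqref{lip} and Montel's theorem, convergence to a blow-up $f$ then takes place locally uniformly on $\C^n$, and $|f|^2\leq C_fe^{\Phi+C|r_0|}$. In particular the spectra of all blow-ups at $x$ lie in a fixed ball.

\subsection{A refined local Morse inequality}

\begin{prop}\label{key}
We have $\rho^+\leq\mu$ almost everywhere on $X^\circ$.
\end{prop}

\begin{proof}
It suffices to work near a point where $\Sigma_x\neq\emptyset$. Adding $\xi\cdot r+A|r|^2$ to the extension of $\phi$ and shrinking $U$, we make $\phi$ strictly psh near $\ol U$. We take $\nabla$ to be the restriction of the Chern connection of $\phi$. In the normal frame at any $x\in X\cap U$ we then have $d\phi(x)=0$, and $kF_k^*\phi\to\Phi$ on all of $\C^n$.

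Fix a concentric ball $U'\Subset U$. For small $\eps>0$ put
\[
u_\eps(y)=\eps+\max_{|a|\leq\eps}u(y+a).
\]
Call a psh function $\psi$ on $U'$ \emph{admissible} if $\psi\leq u_\eps$ on $U'$ and $\psi\leq\phi$ on $X\cap U'$. Let $\hat u_\eps$ be the regularized supremum of the admissible functions. It is itself admissible, by Lemma \ref{barrier}. Since $u\leq\hat u_\eps\leq u_\eps$, it decreases to $u$ as $\eps\downarrow0$.

\smallskip
\emph{Step 1. There is $C$ such that, if $x\in X\cap U'$, $\delta$ is small enough, and $y,y'$ are within distance $\delta$ of $x$, then}
\begin{equation}\label{transport}
(\hat u_\eps-\phi)(y')\geq(1-C\delta)\big[(u-\phi)(y)-C|r(y)-r(y')|\big].
\end{equation}
We move $u$ by a holomorphic map, in the spirit of the regularity proof in \cite{BT76}. As $\partial r$ is surjective, there is a complex linear map $B=I+O(\delta)$ with $\partial r(y)B=\partial r(y')$. Put $g(t)=y+B(t-y')$. Let $\lambda$ be the first order Taylor polynomial of $\phi\circ g-\phi$ at $y'$. On $U'$ we have $g(t)-t=O(\delta)$, $\lambda=O(\delta)$ and
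\begin{align*}
r(g(t))-r(t)&=r(y)-r(y')+O(\delta|t-y'|^2),\\
\phi(g(t))-\phi(t)&=\lambda(t)+O(\delta|t-y'|^2).
\end{align*}
By \eqref{lip}, the psh function $\psi_0=u\circ g-\lambda-C|r(y)-r(y')|$ is at most $\phi+C_1\delta|t-y'|^2$ on $X\cap U'$. If $U$ is small, the Levi polynomial of $\phi$ at $y'$ is a pluriharmonic function $P$ with $P(y')=\phi(y')$ and $P\leq\phi-c|t-y'|^2$. Take $C\geq C_1/c$. Then
\[
\psi=(1-C\delta)\psi_0+C\delta P
\]
is at most $\phi$ on $X\cap U'$. Also $\psi\leq u\circ g+O(\delta)\leq u_\eps$ for small $\delta$. So $\psi$ is admissible, and its value at $y'$ gives \eqref{transport}.

\smallskip
\emph{Step 2. Let $f$ be a blow-up at $x\in X\cap U'$, and let $\xi\in\Sigma_x$ be interior to $\conv S(f)$. Take $A$ so large that $b_\xi=\phi+\xi\cdot r+A|r|^2$ is strictly psh near $x$. Then $\hat u_\eps\geq b_\xi$ near $x$.}

Such an $A$ exists because the complex Hessian of $b_\xi$ on $T^{1,0}_xX$ is $M_x(\xi)$. We may assume that $f$ comes from sections with $\|\sigma_k\|_\infty\leq1$. Choose $\kappa>0$ such that
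\[
\max_{\eta\in S(f)}\eta\cdot\nu>\xi\cdot\nu+4\kappa
\]
for all unit vectors $\nu\in\R^d$. Let $\mathcal N$ be a finite $\kappa/(2C+2|\xi|)$-dense subset of the unit sphere.

We use the Paley--Wiener--Schwartz theorem in the following form. If $g\not\equiv0$ is entire of exponential type and bounded on $\R^d$, then $t^{-1}\log\sup_\theta|g(\theta-it\nu/2)|^2$ tends, as $t\to\infty$, to the maximum of $\eta\cdot\nu$ on the spectrum of $g$. Apply it to $f$ with a suitable $z$ fixed. We find one $t>0$ and points $p_\nu\in\C^n$, $\nu\in\mathcal N$, with
\[
r_0(p_\nu)=t\nu,\qquad\log|f(p_\nu)|^2-\Phi(p_\nu)>t(\xi\cdot\nu+3\kappa).
\]
Put $y_\nu=F_k(p_\nu)$ and $h=t/k$, where $k$ is large and belongs to the sequence defining $f$. Then
\[
y_\nu\to x,\qquad r(y_\nu)=h(\nu+o(1)),\qquad(u-\phi)(y_\nu)\geq h(\xi\cdot\nu+3\kappa).
\]
In particular $u(x)=\phi(x)$, by upper semicontinuity.

Fix $\delta\leq\eps$ so small that \eqref{transport} holds, that $C\delta(|\xi|+2\kappa)\leq\kappa$, and that $b_\xi$ is strictly psh and at most $u(x)+\eps$ on the ball $\{|y-x|\leq\delta\}$. On this ball $b_\xi\leq u_\eps$. Applying \eqref{transport} with $y=y_\nu$ and with $y=x$, we get on the ball, for large $k$,
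\[
\hat u_\eps-\phi\geq\xi\cdot r+\kappa h\ \text{ where }|r|=h,\qquad
\hat u_\eps-\phi\geq-Ch\ \text{ where }|r|\leq h .
\]
Take a smooth $\chi\geq0$, independent of $k$, which vanishes near $x$, is positive on $\{|y-x|=\delta\}$, and is so small that $b_\xi-\chi$ is psh on the ball. For large $k$ the two inequalities give $b_\xi-\chi\leq\hat u_\eps$ on the boundary of the slab $\{|y-x|<\delta,\ |r|<h\}$. Replacing $\hat u_\eps$ by $\max(\hat u_\eps,b_\xi-\chi)$ in the slab thus produces an admissible function. By maximality, $\hat u_\eps\geq b_\xi-\chi$ in the slab.

\smallskip
\emph{Step 3. The mass on $X$.} Let $\xi_1,\dots,\xi_J$ be as in Step 2, for the same $f$, and suppose that their convex hull $\Delta$ has interior points. With a common $A$, put $b=\max_jb_{\xi_j}$. Near $x$ we have $b\leq\hat u_\eps$, with equality on $X$. By \eqref{dem}, $\MA(\hat u_\eps)\geq\mathbf 1_X\MA(b)$ there.

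Put $\varphi(t)=\log\sum_je^{\xi_j\cdot t}$. Its gradient is a diffeomorphism of $\R^d$ onto the interior of $\Delta$. As $h\to0$, the smooth psh functions $\phi+A|r|^2+h\varphi(r/h)$ tend uniformly to $b$. Use $(x',t)\in X\times\R^d$ as coordinates, with $r=ht$. The only unbounded part of the complex Hessian is $h^{-1}\sum\varphi_{jl}(t)\,\partial r_j\wedge\db r_l$. So the density of the Monge--Amp\`ere measure with respect to $dv(x')\,dt$ tends to
\[
(2\pi)^{-n}\beta(x',\nabla\varphi(t))\det\varphi''(t),
\]
with $\beta$ continuous. At $x$ we have $\partial r=i\,dw$, and Lebesgue measure on $\C^n$ is $2^{-n}h^d\,dv\,dt$. Hence $\beta(x,\xi)=\det M_x(\xi)$. By Fatou's lemma, $\MA(b)$ dominates a measure on $X$ whose density is continuous and equals $V_x(\Delta)$ at $x$.

Let $\rho_\eps(x)$ be the supremum of the $c\geq0$ such that $\MA(\hat u_\eps)\geq c\,dv$ near $x$. This function is lower semicontinuous and $\rho_\eps\,dv\leq\MA(\hat u_\eps)$. Exhausting the interior of $\Sigma_x\cap\conv S(f)$ by polytopes $\Delta$, we see that $\rho^+\leq\rho_\eps$ everywhere on $X\cap U'$. Finally, $(\inf_j\rho_{1/j})\,dv$ is dominated by every $\MA(\hat u_{1/j})$, and hence by their weak limit $\MA(u)$. So $\rho^+\leq\inf_j\rho_{1/j}\leq\mu$ almost everywhere.
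\end{proof}

\section{Convergence in the mean}

\subsection{The points that the sections do not separate}

\begin{lem}\label{sheets}
{\rm(i)} The points of $X^\circ$ that are equivalent to some point of a given null subset of $X$ form a null set.

{\rm(ii)} There is a countable family of local diffeomorphisms of $X$ with the following property. For almost every $x\in X^\circ$ and every $y\sim x$, we have $y\in X^\circ$, and some member $\gamma=\gamma_y$ satisfies $\gamma(x)=y$ and $d\gamma(H_x)=H_y$. Moreover $x$ is a density point of $\{x':\gamma(x')\sim x'\}$, and
\begin{equation}\label{inv}
\mu(y)J(x,y)=\mu(x),
\end{equation}
where $J(x,y)>0$ is the Jacobian of $\gamma$ at $x$ with respect to $dv$.
\end{lem}

\begin{proof}
Take a small chart $U$, given by $\zeta=(\sigma_j/\sigma_0)$, and a smooth retraction $\pi$ of a neighborhood of $X\cap U$ onto $X\cap U$. The map $\zeta$ is defined on all of $\{\sigma_0\neq0\}$. So $\pi\circ\zeta$ is a smooth map from an open subset of $X$ to $X\cap U$. If $y\sim x\in X\cap U$, then $\sigma_0(y)\ne0$ and the sections $\sigma_j-\zeta_j(x)\sigma_0$ vanish at $y$. Thus $\zeta(y)=\zeta(x)$ and $\pi\zeta(y)=x$. Smooth maps between manifolds of equal dimension take null sets to null sets, which gives (i).

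By Sard's theorem, almost every $x$ is a regular value of $\pi\circ\zeta$. Every $y\sim x$ is then $\gamma(x)$ for one of countably many local inverses $\gamma$. Put $A_\gamma=\{x':\gamma(x')\sim x'\}$, and discard the points of $A_\gamma$ that are not density points of $A_\gamma$. At the remaining points $\zeta\circ\gamma-\zeta$ is flat. So $\zeta$ is also a chart at $y$, and $d\gamma(H_x)=H_y$.

For $\sigma\in R_{jl}$, extend $\sigma/\sigma_0^j$ holomorphically from a neighborhood of $x$ and from a neighborhood of $y$. The two extensions agree on $\zeta(A_\gamma)$ near $\zeta(x)$, and hence on a ball independent of $\sigma$. Degrees divisible by $l$ suffice to define $u$, so the two equilibrium weights agree on this ball. Thus $\gamma$ preserves the measure $\MA(u)|_X$ on the subsets of $A_\gamma$ near $x$. It also preserves the absolutely continuous part, which gives \eqref{inv} almost everywhere on $A_\gamma$.
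\end{proof}

Let $x,y$ be as in (ii), and let $\sigma_k$ be a bounded sequence with blow-up $f$ at $x$. Then
\begin{equation}\label{same}
|\sigma_k|^2\circ\gamma_y\circ F_k\longrightarrow|f|^2e^{-\Phi}\quad\text{in }C^\infty_{\rm loc}(Q).
\end{equation}
Indeed, the left side is bounded in $C^\infty_{\rm loc}$, by Lemma \ref{bern} at $y$ and because $d\gamma_y(H_x)=H_y$. On each compact set it equals $|\sigma_k|^2\circ F_k$ outside a set whose measure tends to zero.

Let $D$ be the Borel set of points $x$ where
\[
\sup\{|\sigma(x)|^{1/k}:\ k\geq1,\ \sigma\in R_k,\ \|\sigma\|_\infty\leq1\}=1 .
\]
Outside $D$, the set $K_x$ is empty and $\Pi_k(x)$ decays exponentially. By Lemma \ref{sheets} there is a set $G$ of full measure in $D\cap X^\circ$ which is a union of equivalence classes, and at every point of which the following hold:
\begin{itemize}
\item the conclusions of Lemma \ref{sheets}(ii);
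\item $\rho^+\leq\mu<\infty$;
\item each nonzero $R_k$ contains a section that does not vanish at the point.
\end{itemize}
By \eqref{rhorho}, \eqref{upper0} and Lemma \ref{degenerate},
\begin{equation}\label{off}
\rho=0\quad\text{and}\quad k^{-n}\Pi_k\to0\qquad\text{almost everywhere on }X\setminus G .
\end{equation}

Cover $X^\circ$ by countably many embedded pieces. Each of them meets a class at most once, and the union of the classes meeting it is $\sigma$-compact. From each class in $G$ select its point in the first piece that it meets. This gives a measurable set $G_0$ of representatives. Changing variables by the maps $\gamma$, we obtain for measurable $g\geq0$
\begin{equation}\label{unfold}
\int_Gg\,dv=\int_{G_0}\sum_{y\sim x}g(y)J(x,y)\,dv(x).
\end{equation}
Put $N(x)=\sum_{y\sim x}J(x,y)$. Define $\ell=\mu/N$ on $G$, and $\ell=0$ elsewhere. By \eqref{inv},
\begin{equation}\label{ell}
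\ell(x)=\Big(\sum_{y\sim x}\mu(y)^{-1}\Big)^{-1},\qquad x\in G,
\end{equation}
so $\ell$ is constant on classes. Taking $g=1$ in \eqref{unfold} shows that $N<\infty$ almost everywhere on $G_0$. Hence $\ell>0$ almost everywhere on $G\cap\{\mu>0\}$. Taking $g=\ell$ gives
\begin{equation}\label{mass}
\int_X\ell\,dv=\int_{G_0}\mu\,dv .
\end{equation}

\begin{prop}\label{upper}
We have $\limsup k^{-n}\Pi_k\leq\ell$ almost everywhere.
\end{prop}

\begin{proof}
By \eqref{off} we may take $x\in G$. Let $f$ be a blow-up at $x$ of sections with $k^n\|\sigma_k\|^2=1$. Integrate near finitely many points $y\sim x$ and use \eqref{same}. This gives
\begin{equation}\label{Nf}
N(x)\|f\|_Q^2\leq1 ,
\end{equation}
with $f=0$ if $N(x)=\infty$. By \eqref{model}, $|f(0)|^2\leq\rho^+(x)/N(x)\leq\ell(x)$.
\end{proof}

\subsection{The lower bound for the dimension}

\begin{prop}\label{lower}
We have $\int_{G_0}\mu\,dv\leq\liminf k^{-n}\dim R_k$.
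\end{prop}

\begin{proof}
Denote the right side by $v$. Multiplication by a nonzero section is injective, so $v$ is also the lower limit along the multiples of any fixed multiple of $k_L$. It suffices to bound $\int_A\mu\,dv$, where $A\subset G_0$ is a finite disjoint union of compact sets, each lying in a chart. We regard $A$ as a subset of the disjoint union of these charts.

For sufficiently divisible $l$, the Kodaira map of $R_l$ is defined and is a holomorphic immersion near $A$. We claim that it is also injective on $A$. Let $x,y\in A$ be two points that are not separated in any degree divisible by $l$, and let $\tau\in R_l$ be nonzero at both. Then $\sigma^l/\tau^k$ has the same value at $x$ and $y$ for every $\sigma\in R_k$. Hence $|\sigma(y)|=c^k|\sigma(x)|$ with a fixed $c>0$. Since $x,y\in D$, we have $c=1$. So $x\sim y$, and $x=y$. The claim now follows from the compactness of $A\times A$, since an immersion is injective locally. We fix such an $l$, and a relatively compact neighborhood $\Omega$ of $A$ on which the Kodaira map is an injective immersion.

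Choose sections $\tau_i\in R_{l_i}$ with $\|\tau_i\|_\infty\leq1$, beginning with a basis of $R_l$, such that
\[
u_j=\max_{i\leq j}\ l_i^{-1}\log|\tau_i/s^{l_i}|^2
\]
increases to $u$ almost everywhere. Fix a large $j$ and let $k$ be divisible by $l_1,\dots,l_j$. Let $\Psi_k$ be the list of all monomials in $\tau_1,\dots,\tau_j$ that lie in $R_k$, written in the local frames. Their number is polynomial in $k$, so $k^{-1}\log|\Psi_k|^2\to u_j$ uniformly on $\Omega$.

The list $\Psi_k$ defines an injective immersion of $\Omega$ into a projective space. Let $Y$ be the Zariski closure of the image. Its Hilbert function in degree $i$ is at most $\dim R_{ik}=O(i^n)$. So $Y$ has pure dimension $n$, and $\deg Y\leq n!\,k^nv$. The degree is the Fubini--Study volume, whence
\[
\int_\Omega\MA\big(k^{-1}\log|\Psi_k|^2\big)\leq\frac{\deg Y}{n!\,k^n}\leq v .
\]
Let $k\to\infty$ and then $j\to\infty$. Since $\Omega$ is open, we get $\int_A\mu\,dv\leq\int_\Omega\MA(u)\leq v$.
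\end{proof}

By Proposition \ref{upper} and bounded convergence, the positive part of $k^{-n}\Pi_k-\ell$ tends to zero in $L^1$. By \eqref{mass} and Proposition \ref{lower}, so does the negative part. Thus
\begin{equation}\label{L1}
k^{-n}\Pi_k\to\ell\quad\text{in }L^1(X).
\end{equation}

\section{Peak sections and pointwise asymptotics}

\subsection{Sections with a prescribed peak}
By \eqref{L1}, the maximal inequality and the Borel--Cantelli lemma, there is a sequence $\mathbf k$ of degrees along which the maximal function of $k^{-n}\Pi_k-\ell$ tends to zero almost everywhere. Fix a point $x\in G$ where this holds, which is a Lebesgue point of $\ell$, and where $\ell(x)>0$. Almost every point of $G\cap\{\mu>0\}$ is of this kind.

Along $\mathbf k$, the functions $k^{-n}\Pi_k\circ F_k$ tend to the constant $\ell(x)$ in $L^1_{\rm loc}(Q)$. They are equicontinuous by Lemma \ref{bern}, so they converge at every point. The class $[x]$ of $x$ is finite: by \eqref{local}, an extremal section at $x$ has a fixed fraction of its mass near each $y\sim x$. Put
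\[
\Omega_{k,T}=\bigcup_{y\sim x}\gamma_yF_k\big(\{|z|<T,\ |\theta|<T^2\}\big).
\]
Call a bounded sequence $\sigma_k$ with a blow-up $f$ at $x$ \emph{tight} if
\[
\lim_{T\to\infty}\limsup_{k}\ k^n\int_{X\setminus\Omega_{k,T}}|\sigma_k|^2dv=0 .
\]
Tight sequences with the same degrees form a vector space. By \eqref{same}, tightness is equivalent to
\begin{equation}\label{tight}
k^n\|\sigma_k\|^2\to N(x)\|f\|_Q^2<\infty .
\end{equation}
By \eqref{local}, it implies that $\limsup_k\sup_{X\setminus\Omega_{k,T}}|\sigma_k|\to0$ as $T\to\infty$.

\begin{prop}\label{peak}
There is a compact convex set $K\subset\ol{\Sigma_x}$ with $V_x(K)=\mu(x)$ and the following property. For each interior point $\xi$ of $K$ there are $l$ and $\tau\in R_l$ such that $|\tau|$ attains its maximum $1$ exactly on $[x]$, these maxima are nondegenerate, and
\begin{equation}\label{jet}
\tau/s^l=1+il\,\xi\cdot w+O(|w|^2+|(z,w)|^3)\quad\text{at }x .
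\end{equation}
In particular $\rho(x)=\mu(x)$.
\end{prop}

\begin{proof}
For each $p$ in a countable dense subset of $Q$, take sections with $k^n\|\sigma_k\|^2=1$ that are extremal at $F_k(p)$. Along a diagonal subsequence of $\mathbf k$ they have blow-ups $f_p$. Put $K=\conv\bigcup_pS(f_p)$. By \eqref{union}, $V_x(K)\leq\rho^+(x)\leq\mu(x)$. So \eqref{model} and \eqref{Nf} give
\[
\ell(x)=|f_p(p)|^2e^{-\Phi(p)}\leq V_x(K)\|f_p\|_Q^2\leq\mu(x)/N(x)=\ell(x).
\]
Equality holds throughout. Therefore $V_x(K)=\mu(x)$, the sequences are tight, and $f_p$ is a nonzero multiple of the reproducing kernel of $\mathcal H_K$ at $p$. It follows that the span $\mathcal T$ of the $f_p$ is dense in $\mathcal H_K$, and that it consists of blow-ups of tight sequences.

Let $\xi$ be interior to $K$, so that $\xi\in\Sigma_x$. Take an even function $a\geq0$ in $C_c^\infty(\R^d)$ with small support and integral $1$. Put
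\[
g(z,w)=\int e^{i(\xi+\eta)\cdot w}a(\eta)\,d\eta=1+i\xi\cdot w+O(|w|^2).
\]
Then $g\in\mathcal H_K$, and on $Q$
\[
|g|e^{-\Phi/2}=\Big|\int e^{i\eta\cdot\theta}e^{-M_x(\xi+\eta)(z)/2}a(\eta)\,d\eta\Big| .
\]
This function tends to zero at infinity. It attains its maximum $1$ only at the origin, and the maximum is nondegenerate.

All polynomial multiples of $g$ lie in $\mathcal H_K$. So $\mathcal H_K$, and hence $\mathcal T$, maps onto the holomorphic $2$-jets at the origin. Approximate $g$ by an element of $\mathcal T$. Then correct the corresponding sequence by small multiples of finitely many fixed tight sequences, whose blow-ups give a basis of the $2$-jets. We obtain a tight sequence $\sigma_k$ such that $F_k^*(\sigma_k/s^k)$ has exactly the $2$-jet of $g$, and whose blow-up $f$ is as close to $g$ in $\mathcal H_K$ as we wish.

By \eqref{model}, $|f|^2e^{-\Phi}$ is close to $|g|^2e^{-\Phi}$ uniformly on $Q$, and it is close in $C^2$ near the origin. So it too has a unique maximum, at the origin, which is nondegenerate. Choose $T$ such that $|\sigma_k|<1/2$ outside $\Omega_{k,T}$ for large $k$. The function $|\sigma_k|^2$ has a critical point with value $1$ at $x$. The same holds at each $y\sim x$, because $|\sigma_k|^2\circ\gamma_y-|\sigma_k|^2$ is flat at $x$. By \eqref{same}, for large $k$ these are its only maxima and they are nondegenerate. We take $\tau=\sigma_k$.

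The frequency of $\tau$ at $x$ is $\xi$. Hence $K\subset K_x$, and $\mu(x)\leq\rho(x)\leq\rho^+(x)\leq\mu(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Keep $x$ and $K$. Let $a$ be a smooth function with compact support in the interior of $K$. We claim that
\[
f_a=\int e^{i\xi\cdot w}a(\xi)\,d\xi
\]
is the blow-up of a tight sequence defined for \emph{all} large multiples of $k_L$.

By a partition of unity we may assume that $a$ is supported in the interior of a simplex whose vertices $\xi_0,\dots,\xi_d$ are interior to $K$. Let $\tilde a$ be the density on the standard simplex of $\R^d$ that corresponds to $a\,d\xi$ under $t\mapsto\xi_0+\sum t_i(\xi_i-\xi_0)$. Take $\tau_0,\dots,\tau_d$ from Proposition \ref{peak}, with frequencies $\xi_i$. Passing to powers, we give them a common degree $l$.

Write $k=jl+k'$, where $k'$ belongs to a fixed finite set and $R_{k'}\neq0$. Fix $\tau'\in R_{k'}$ with $\tau'/s^{k'}=1$ at $x$, and define
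\[
\sigma_k=\tau'\,j^{-d}\sum_{\alpha\in\mathbb Z^d}\tilde a(\alpha/j)\,\tau_0^{\,j-\alpha_1-\dots-\alpha_d}\tau_1^{\alpha_1}\cdots\tau_d^{\alpha_d}\ \in R_k .
\]
This sequence is bounded. By \eqref{jet} and the convergence of Riemann sums, its blow-up is $f_a$. It is exponentially small outside any neighborhood of $[x]$.

Near $y\sim x$ use the coordinates $(z,\theta)$ transported by $\gamma_y$. Each monomial in the sum has norm at most $e^{-cj(|z|^2+|\theta|^2)}$. Summing by parts $d$ times in $\alpha_i$, we get
\[
\big(1+j|1-\tau_i/\tau_0|\big)^d\,|\sigma_k|\leq Ce^{-cj(|z|^2+|\theta|^2)},\qquad1\leq i\leq d .
\]
Quotients of sections agree at equivalent points, so $(\tau_i/\tau_0)\circ\gamma_y-\tau_i/\tau_0$ is flat at $x$. Thus in these coordinates
\[
\tau_i/\tau_0=1+il(\xi_i-\xi_0)\cdot\theta+O(|z|^2+|\theta|^2).
\]
The vectors $\xi_i-\xi_0$ form a basis of $\R^d$. It follows that $|\sigma_k|\leq C(1+j|\theta|)^{-d}e^{-cj|z|^2/2}$. So the sequence is tight, and the claim is proved.

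Now \eqref{tight} and \eqref{planch} give, for real $a\neq0$,
\[
\liminf k^{-n}\Pi_k(x)\geq\frac{|f_a(0)|^2}{N(x)\|f_a\|^2_Q}
=\frac{\big(\int a\,d\xi\big)^2}{(2\pi)^nN(x)\int a^2/\det M_x(\xi)\,d\xi}.
\]
Let $a$ increase to $\det M_x$ on the interior of $K$. The right side tends to $V_x(K)/N(x)=\ell(x)$. With Proposition \ref{upper}, this shows that $k^{-n}\Pi_k\to\ell$ almost everywhere. Convergence in $L^p$ follows from \eqref{local}.

By Proposition \ref{peak} and the inequalities $\rho\leq\rho^+\leq\mu$, we have $\rho=\mu$ almost everywhere on $G$. By Lemma \ref{sheets}(i), for almost every $x\in G$ this holds on the whole class of $x$. Hence \eqref{ell} and \eqref{off} identify $\ell$ with the right side of \eqref{limit} almost everywhere. We have also seen that $\ell(x)>0$ and $[x]$ is finite for almost every $x\in G$ with $\mu(x)>0$. This proves Theorem \ref{main} and Corollary \ref{vol}.\qed

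\subsection{Proof of Theorem \ref{top}}\label{s-top}
Put $R_{k,j}=H^0_b(X,L^k\otimes E^j)$ for $k,j\geq0$, and $W_k=R_{k,1}$. The proof of Lemma \ref{bern}, with scaling parameter $1+k+j$, gives $\dim R_{k,j}\leq C(1+k+j)^n$. We may assume that $W_k\neq0$ for infinitely many $k$. Fix $0\neq\tau\in W_{k_0}$. We first show that
\begin{equation}\label{dimW}
\dim W_k=\dim R_{k-k_0}+O(k^{n-1}).
\end{equation}

By local embeddability and (F2), finitely many balls $U'\Subset U$ cover $X$, with all sections extending to each $U$. Only finitely many irreducible components of $\{\tau=0\}\subset U$ meet $U'$. A section $\sigma\in W_k$ belongs to $\tau R_{k-k_0}$ as soon as $\nu(\sigma)\geq\nu(\tau)$ for the order of vanishing $\nu$ along each of these components. By (F1), $\nu$ is finite on nonzero sections. For each $\nu$ there are two cases.

Suppose first that $\nu(g)\neq\nu(g')$ for two nonzero elements of some $R_{a,b}$. Let $W'\subset W_k$ be a subspace on whose nonzero elements $\nu$ is constant. The $k+1$ spaces $g^i(g')^{k-i}W'$ have distinct orders, so they are independent in $R_{(a+1)k,\,bk+1}$. Thus $\dim W'=O(k^{n-1})$. Applying this to each order below $\nu(\tau)$, we see that the condition $\nu\geq\nu(\tau)$ has codimension $O(k^{n-1})$ in $W_k$.

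Otherwise $\nu$ is constant on each $R_{a,b}\setminus\{0\}$. Take nonzero $\sigma\in W_k$ and $\sigma'\in W_{k'}$ with $k_0<k<k'$. The sections $\sigma^{k'-k_0}$ and $\tau^{k'-k}(\sigma')^{k-k_0}$ have the same bidegree. So $(k'-k_0)\nu(\sigma)\geq(k'-k)\nu(\tau)$. Letting $k'\to\infty$ gives $\nu(\sigma)\geq\nu(\tau)$. This proves \eqref{dimW}.

If $k\not\equiv k_0$ modulo $k_L$, or if no positive power of $L$ has sections, \eqref{dimW} gives $k^{-n}\Pi_{k,E}\to0$ in $L^1$. In the remaining case we test $\Pi_{k,E}(x)$ on $\tau\sigma_{k-k_0}$, where $\sigma_k$ is the tight sequence constructed above. Note that $\tau\neq0$ almost everywhere. For almost every $x$ we obtain
\begin{equation}\label{twist}
\liminf k^{-n}\Pi_{k,E}(x)\geq\ell_\tau(x):=|\tau(x)|^2\Big(\sum_{y\sim x}\frac{|\tau(y)|^2}{\rho(y)}\Big)^{-1},
\end{equation}
where $\ell_\tau(x)=0$ if $\rho(x)=0$. By \eqref{inv} and \eqref{unfold}, $\int\ell_\tau\,dv=\int_{G_0}\mu\,dv$. By \eqref{mass}, \eqref{L1} and \eqref{dimW}, this number is $\lim k^{-n}\dim W_k$. Hence $k^{-n}\Pi_{k,E}\to\ell_\tau$ in $L^1$.

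Finally let $X$ be oriented. Let $E$ be its canonical bundle, the top exterior power of the annihilator of $T^{0,1}X$; it is locally trivial. For a suitable metric on $E$, the Hodge star is a pointwise antilinear isometry from $L^k$-valued $(0,m)$-forms to sections of $L^{-k}\otimes E$. By Stokes' theorem it identifies the harmonic forms with the CR sections. The last assertion follows by applying the first one to $L^{-1}$.\qed

\section{Examples}

\subsection{Hypersurfaces with a torus action}
Fix $a\geq1$ and $p\geq2$, and put $n+1=(p+1)(a+1)$. Write the points of $\PP^n$ as $[v_0:\dots:v_p]$ with $v_j\in\C^{a+1}$. Where all $v_j\neq0$, put $t_j=\log(|v_j|/|v_0|)$ for $1\leq j\leq p$. For a compact connected hypersurface $\Gamma\subset\R^p$, let $X=t^{-1}(\Gamma)$. This is a principal $p$-torus bundle over $\mathcal B\times\Gamma$, where $\mathcal B=(\PP^a)^{p+1}$.

Let $\nu$ be a normal vector to $\Gamma$, and let $\omega_0,\dots,\omega_p$ be the Fubini--Study forms of the factors of $\mathcal B$. On the common kernel of the $\partial t_j$, the Levi form of $X$ is a nonzero multiple of $\sum_j\nu_j(\omega_j-\omega_0)$. The $p+1$ coefficients of this form have sum zero and are not all zero. So the Levi form has at least $a$ eigenvalues of each sign, and $Y(q)$ holds for $q<a$.

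The projection maps $T^{0,1}X$ isomorphically onto $T^{0,1}\mathcal B\oplus\C T\Gamma$. Give $T^{0,1}X$ the product metric. Complete it to a metric on $X$ for which $dv$ is Haar measure on the fibers times the product measure on the base. Give $\mathcal O(1)$ the metric in which a linear form $g$ has squared norm $e^{-\varphi}|g(v)|^2/|v_0|^2$, where $\varphi\in C^\infty(\Gamma)$. Let $\F$ be a flat unitary line bundle on $\Gamma$, pulled back to $X$.

Decompose the forms with values in $\mathcal O(k)\otimes\F$ under the torus. The components are indexed by the multidegrees $\alpha\in\mathbb Z^{p+1}$ with $\alpha_0+\dots+\alpha_p=k$. The component of index $\alpha$ of the $\db_b$-complex is the tensor product of two complexes. One is the Dolbeault complex of $\mathcal O(\alpha)\to\mathcal B$. The other is the de Rham complex of $\F\to\Gamma$, with the weight
\[
\exp\big(2\alpha_1t_1+\dots+2\alpha_pt_p-k\varphi\big).
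\]
Let $\mathcal H^q_\alpha(\Gamma,\F)$ be the space of harmonic forms for this weight. We have $H^i(\mathcal B,\mathcal O(\alpha))=0$ for $0<i<a$. So for $q<a$ the space of harmonic $(0,q)$-forms on $X$ is the orthogonal sum
\begin{equation}\label{kunneth}
\bigoplus_{\alpha\geq0}H^0(\mathcal B,\mathcal O(\alpha))\otimes\mathcal H^q_\alpha(\Gamma,\F).
\end{equation}
Its dimension is $\binom{n+k}n\dim H^q(\Gamma,\F)$. The same holds over a connected finite covering of $\Gamma$.

\begin{ex}\label{ex}
Let $\Gamma$ be a circle and $L=\mathcal O(1)\otimes\F$. If $\F$ has finite order $j$, then $k_L=j$, and $\dim R_k=\binom{n+k}n$ when $j$ divides $k$. If $\F$ has infinite order, then $\Pi_k=0$ for all $k\geq1$. The bound \eqref{HM} is the same in both cases, so it is strict on an open set in the second. If we pass to the $j$-fold covering of $\Gamma$ and take $L=\mathcal O(1)$, no new sections appear. Each class then has $j$ points, and the limit in \eqref{limit} is $\rho/j$.
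\end{ex}

\subsection{Proof of Theorem \ref{counter}}
We begin with $q=1$. Take $a\geq2$, $p=3$, and a surface $\Gamma\subset\R^3$ of genus two. Let $T_+,T_-\subset\Gamma$ be disjoint closed one-holed tori. Choose a smooth $\chi:\Gamma\to[-1,1]$ equal to $\pm1$ on $T_\pm$, and use the weights $\varphi=\lambda\chi$, $\lambda\geq0$.

The flat unitary line bundles on $\Gamma$ form a four-dimensional torus. For each nontrivial $\F$ we have $\dim H^1(\Gamma,\F)=2$. Let $\Pi_{k,\F,\lambda}$ be the kernel function of \eqref{kunneth} for $q=1$, and put
\[
b_k(\F,\lambda)=\binom{n+k}n^{-1}\int_X\chi\,\Pi_{k,\F,\lambda}\,dv\ \in[-2,2].
\]
This is continuous on the set of nontrivial $\F$, because the elliptic operators involved have kernels of constant dimension.

Let $\F_\pm$ be nontrivial on $\Gamma$ and trivial on $T_\pm$. The composite
\[
H^1_c(\operatorname{int}T_\pm)\to H^1(\Gamma,\F_\pm)\to H^1(T_\pm)
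\]
is an isomorphism, and all three spaces have dimension two. So both maps are isomorphisms. Fix a norm and a basis of $H^1(\Gamma,\F_\pm)$. The harmonic representative of a class minimizes the weighted norm. For a unit class its squared norm is $e^{\mp k\lambda+O(k)}$, uniformly in $\alpha\geq0$ and $\lambda$. The upper bound comes from a representative supported in $T_\pm$. The lower bound holds because the $L^2(T_\pm)$ norm of a closed form controls its class in $H^1(T_\pm)$.

The Gram matrix $\mathcal G_\alpha(\lambda)$ of the harmonic representatives of the basis therefore satisfies
\[
\log\det\mathcal G_\alpha(\lambda)=\mp2k\lambda+O(k).
\]
The $\lambda$-derivative of a harmonic representative is exact, and so is orthogonal to the harmonic forms. Hence $-k^{-1}\partial_\lambda\log\det\mathcal G_\alpha$ is the integral of $\chi$ against the kernel function of $\mathcal H^1_\alpha(\Gamma,\F_\pm)$. Averaging over $\alpha$ according to \eqref{kunneth}, we find
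\[
\int_0^Sb_k(\F_\pm,\lambda)\,d\lambda=\pm2S+O(1),
\]
uniformly in $k$ and $S$. Fix $S$ large and apply Fatou's lemma along the factorials. We obtain a value of $\lambda$, and an increasing sequence $(k_j)$ of factorials, such that $b_{k_j}(\F_\pm,\lambda)\to\beta_\pm$ with $\beta_+>\beta_-$.

For each sign and each $J$, consider the set of those $\F$ for which, for some $j\geq J$, the bundle $\F^{k_j}$ is nontrivial and
\[
|b_{k_j}(\F^{k_j},\lambda)-b_{k_j}(\F_\pm,\lambda)|<1/j .
\]
This set is open. It is dense, since it contains all $k_j$-th roots of $\F_\pm$ for $j\geq J$. By Baire's theorem some $\F$ lies in all these sets. For $L=\mathcal O(1)\otimes\F$ with weight $\lambda\chi$, the sequence $k^{-n}\int\chi\,\Pi_k^{(1)}dv$ then has both $\beta_+/n!$ and $\beta_-/n!$ as limit points along the factorials. So it diverges along the multiples of every positive integer.

For $q\geq2$, carry out this construction with $a\geq q+1$. Then pass to $X\times\PP^{q-1}$, with the product metric and the bundle $L\boxtimes\mathcal O(-1)$. Conditions $Y(0),\dots,Y(q)$ hold. The bundle $\mathcal O(-k)$ on $\PP^{q-1}$ has cohomology only in degree $q-1$, and its kernel function is a constant multiple of $\binom{k-1}{q-1}$. By the K\"unneth formula, the function $\Pi_k^{(q)}$ of the product is a constant multiple of $\binom{k-1}{q-1}\Pi_k^{(1)}$. The theorem follows.\qed

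\end{document}
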